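# Reentrant Hexagons Arbitrarily Close to the Onset of non-Boussinesq Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hexagonal convection that has given way to rolls is known to regain stability, in some fluids, at stronger heating. For rigid isothermal plates the evidence for this reentrance is experimental and numerical, and it reaches down to about $\epsilon=0.2$ above onset. We prove for the incompressible Navier–Stokes equations with temperature-dependent viscosity that reentrance can occur *at arbitrarily small $\epsilon$ and any prescribed number of times*, for every Prandtl number. The reentrant hexagons are linearly stable to perturbations of every wavelength and orientation, and their wavenumber stays close to the critical one. The mechanism is a thickening of the fluid next to the plates. It offsets the growth of the driving while the up-down asymmetry keeps increasing. For fluids whose viscosity is nearly uniform in the bulk we find the sharp threshold for this effect: the ratio of wall to bulk viscosity must reach $m_*\approx1.45$.

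## 1. Introduction

The competition between hexagons and rolls in Rayleigh–Bénard convection is a classical problem of pattern selection (Bodenschatz, Pesch & Ahlers 2000). Temperature-dependent fluid properties break the up-down symmetry of the Oberbeck–Boussinesq (OB) equations and favour hexagons at onset. In the weakly nonlinear theory these hexagons lose stability once, in favour of rolls (Busse 1967).

Experiments later found stable hexagons well above onset. Assenheimer & Steinberg (1996) saw them under OB conditions, and Clever & Busse (1996) confirmed their stability numerically. In SF$_6$ near its critical point, Roy & Steinberg (2002) observed hexagons that disappeared and then returned.

Madruga, Riecke & Pesch (2006, hereafter MRP) showed by Galerkin computations for water that such reentrance needs no compressibility and can occur at $\epsilon\approx0.2$. Madruga & Riecke (2007a,b) extended the computations to gases and reviewed the subject. In all this work the hexagons restabilize once, in the strongly nonlinear regime, and the computed stable wavenumbers drift below the critical one. MRP also proposed a minimal amplitude equation whose quadratic coefficient grows with $\epsilon$, as used for ferrofluids by Friedrichs & Engel (2001). They did not derive it as a limit of the fluid equations, and the second instability of rolls that it predicts did not appear in their computations.

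In the present paper we prove that reentrance occurs in the full equations, with the rigid isothermal plates used by MRP. We construct smooth viscosity laws for which hexagons lose and regain stability any given number of times below any given $\epsilon$, while the convection grows stronger (Theorem 1). One family of these laws realizes the minimal model, including the second instability of the rolls. We then show that the viscosity contrast used in the construction cannot be lowered (Theorem 2). The laws are specially chosen and are not those of water.

Several ingredients come from earlier work. A stiff layer at the cold plate is known to shift the onset (Stengel, Oliver & Booker 1982), and a frozen layer favours hexagons (Davis, Müller & Dietsche 1984). Side-band instabilities of hexagons have been analysed within amplitude equations (Lauzeral, Metens & Walgraef 1993; Echebarria & Pérez-García 1998; Young & Riecke 2002). Our reduction of the Bloch problem follows rigorous work on rolls and hexagons in Swift–Hohenberg models (Mielke 1997; Doelman et al. 2003). The use of temperature as a coordinate is the partial hodograph transformation (Kinderlehrer & Nirenberg 1977).

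Section 2 casts the equations in a form that is uniform in the viscosity law. Section 3 proves a stability criterion for hexagons. Section 4 identifies the mechanism and constructs the reentrant fluids, and §5 establishes the threshold. We conclude in §6.

## 2. Basic Equations

We let only the viscosity depart from the OB approximation, and measure it in units of its bulk value. In the usual diffusive units, with $T$ measured from the fixed mean temperature of the plates,

$$
Pr^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)=-\nabla p+\nabla\cdot\big(2\nu(T)\,e(\mathbf u)\big)+T\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,
$$
$$
\partial_tT+\mathbf u\cdot\nabla T=\nabla^2T,\qquad \mathbf u=0,\ \ T=\mp R/2\ \text{ at } z=\pm\tfrac12. \tag{2.1}
$$

Here $e(\mathbf u)$ is the rate of strain, $\nu$ is smooth and $0<Pr<\infty$.

Put $\tau=-T/R\in[-\frac12,\frac12]$. The law $\nu(T)$ enters through the *profile* $\nu_R(\tau)=\nu(-R\tau)$. In §§2 and 3 we treat $R$ and the profile, written $\nu(\tau)$, as independent parameters. Each profile has a critical Rayleigh number $R_c[\nu]$. For a given law, convection starts at the first $R=R_0$ with $R=R_c[\nu_R]$, and $\epsilon=R/R_0-1$.

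Perturbations of a periodic pattern are periodic functions times $e^{\lambda t+i\mathbf s\cdot\mathbf x}$, with $\mathbf s$ in the Brillouin zone. We call hexagons *stable* if $\operatorname{Re}\lambda<0$ for all $\mathbf s$, apart from the two translations at $\mathbf s=0$. *Amplitude stability* refers to $\mathbf s=0$ alone.

**Isotherm coordinates.** Our laws are steep, so we need estimates that do not involve derivatives of $\nu$. Write the isotherms as $z=\tau+\zeta(\mathbf x,\tau,t)$ and set

$$
J=1+\partial_\tau\zeta,\qquad \mathbf v=(J\mathbf u_h,\ u_3-\mathbf u_h\cdot\nabla_h\zeta).
$$

Then $\mathbf v$ is solenoidal in $(\mathbf x,\tau)$, and (2.1) becomes

$$
\partial_t\zeta=v_3+\nabla_h^2\zeta-\partial_\tau\frac{1+|\nabla_h\zeta|^2}{J}, \tag{2.2}
$$
$$
\int\Big[Pr^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)\cdot\tilde{\mathbf u}+2\nu(\tau)\,e(\mathbf u):e(\tilde{\mathbf u})\Big]J\,d\mathbf x\,d\tau=R\int\zeta\,\tilde v_3\,d\mathbf x\,d\tau. \tag{2.3}
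$$

Here $\tilde{\mathbf v}$ is any solenoidal test field vanishing on the plates, and $\tilde{\mathbf u}$ is the corresponding physical field. Derivatives of $\mathbf u$ and $\tilde{\mathbf u}$ are the physical ones. The viscosity is now a fixed coefficient.

Take $\mathbf v$ in the space $V$ of solenoidal $H_0^1$ fields. Take $\zeta\in H^3$ with $\zeta=\partial_\tau^2\zeta=0$ on the plates, as (2.2) requires. In three dimensions $H^2$ is an algebra, $H^2\cdot H^1\subset H^1$ and $H^1\subset L^6$. The steady equations therefore define an analytic map of small $(\mathbf v,\zeta)$ into $V'\times H^1_0$, with bounds that involve only $\sup\nu$.

Fix $M>1$. We work with parameters satisfying

$$
M^{-1}\le\nu\le M,\qquad \|\nu-1\|_{L^1}\le\vartheta,\qquad |R-R_B|\le\vartheta, \tag{2.4}
$$

where $R_B$ is the OB threshold. The symbol $o(1)$ denotes quantities that vanish with $\vartheta$, uniformly in the profile. The positive constants $c,C$ do not depend on the profile.

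As $\vartheta\to0$, multiplication by $\nu$ converges strongly to the identity on $L^2$. The uniformly coercive Stokes problems then have strongly convergent inverses, and these converge in norm on $L^2$ by compactness. Hence the leading eigenvalues, their eigenfunctions and each Taylor coefficient of a Lyapunov–Schmidt reduction converge to their OB values. The same holds for their derivatives with respect to $R$ and the wavevectors.

**The OB problem.** We use two classical results.

* **(B1)** The linear problem is self-adjoint. Its neutral curve has a single, nondegenerate minimum $R_B=1707.76$ at $q_B=3.117$. The critical mode is simple, with even vertical velocity $W$ and even temperature $\Theta>0$ (Chandrasekhar 1961).
* **(B2)** The cubic coefficients in (2.6) below satisfy $0<g_1<g_2$ for all $Pr$. Indeed, up to a common positive factor, Schlüter, Lortz & Busse (1965) give
$$
g_1=0.69942-0.00472Pr^{-1}+0.00832Pr^{-2},
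$$
$$
\tfrac13(g_1+2g_2)=0.89360+0.04959Pr^{-1}+0.06787Pr^{-2}.
$$

We normalize each mode by $\int(Pr^{-1}|\mathbf u|^2+R\Theta^2)\,d\tau=1$.

We also need the cubic coefficient $g_\times$ with which a critical OB mode $\mathbf l$ damps an oblique critical mode $\mathbf k$. As in Schlüter et al. (1965), it is a sum $L_0+L_++L_-$. The mean temperature correction gives

$$
L_0=2R_B\Big[\int(W\Theta)^2-\Big(\int W\Theta\Big)^2\Big]>0 .
$$

The harmonics $\mathbf k\pm\mathbf l$ give $L_\pm=\frac12\langle N_\pm,(-\mathcal L)^{-1}N_\pm\rangle\ge0$, where $\mathcal L$ is the linear operator and $N_\pm$ the symmetrized advection term. This form follows from the antisymmetry of advection and the reflection that exchanges $\mathbf k$ with $\pm\mathbf l$. Let $G(\hat{\mathbf k})$ be the sum of $g_\times$ over the three modes of a hexagon. Over all directions other than those of the hexagon itself,

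$$
G_{\min}:=\inf G(\hat{\mathbf k})\ge3L_0>0. \tag{2.5}
$$

**Amplitude equations.** The linear problem is self-adjoint for every profile. Under (2.4), one simple growth rate $\sigma(k)$ is near zero for $k$ near $q_B$, and the rest of the spectrum lies below $-c$. The function $\sigma(k)$ has a unique maximum $\sigma=\sigma(q)$, and

$$
\sigma-\sigma(k)\ge c(k-q)^2,\qquad \sigma=(c_\sigma+o(1))\ln(R/R_c[\nu]),
$$

with a constant $c_\sigma>0$.

On the hexagonal lattice with wavenumber $q$, Lyapunov–Schmidt reduction and symmetry (Golubitsky, Swift & Knobloch 1984) turn the steady equations into

$$
0=\sigma A_1+\delta\bar A_2\bar A_3-g_1|A_1|^2A_1-g_2(|A_2|^2+|A_3|^2)A_1+O(|A|^4) \tag{2.6}
$$

and its cyclic permutations. The remainder is uniform in the profile. We have $\delta=o(1)$, and from now on $g_1,g_2$ denote OB values, at the cost of an error $o(|A|^3)$. Put $g=g_1+2g_2$.

## 3. Linear Stability of Hexagons

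Define the following positive constants, which depend only on $Pr$:

$$
p_*=\max(g_2-g_1,\ g-G_{\min})<g,\qquad K_H=\frac{g-p_*}{p_*^2},\qquad K_R=\frac{g_1}{(g_2-g_1)^2}.
$$

If the first entry of the maximum is the larger, $K_H$ is the threshold of Busse (1967). We do not need to decide this.

**Proposition.** *Let $0<\alpha<1$ and let $\vartheta$ be small enough. Suppose that $\sigma\ge-\delta^2/8g$ and $(\sigma,\delta)\ne(0,0)$. Then (2.1) has a hexagon solution with wavenumber $q$ and amplitude $A$, where $\delta A\ge0$ and*

$$
|A|=(1+o(1))\,\frac{|\delta|+\sqrt{\delta^2+4g\sigma}}{2g}. \tag{3.1}
$$

*It depends continuously on the parameters while $\delta\neq0$. Moreover:*

* *(a) It is stable if $\sigma\le(1-\alpha)K_H\delta^2$.*
* *(b) It is unstable if $\sigma\ge(1+\alpha)K_H\delta^2$.*
* *(c) There is a constant $K_\infty$ such that, if $\sigma\ge K_\infty\delta^2$, all small hexagon solutions with wavenumber near $q_B$ are unstable.*
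* *(d) Rolls with wavenumber $q$ are unstable if $0<\sigma\le(1-\alpha)K_R\delta^2$. They are amplitude-stable if $\sigma\ge(1+\alpha)K_R\delta^2$.*

The proof occupies this section. Reflection in the midplane allows us to assume $\delta\ge0$.

We first bound the eigenvalues. Linearize (2.2) and (2.3) about a solution of size $O(A)$, and denote the perturbation by $(\mathbf v',\zeta')$. For $\operatorname{Re}\lambda\ge-c$, the resolvent estimate for the heat operator on $H_0^1$ gives

$$
|\lambda|\,\|\zeta'\|_{H^1}+\|\zeta'\|_{H^3}\le C\|\mathbf v'\|_{H^1}.
$$

Now test the linearization of (2.3) with $\bar{\mathbf v}'$ and take real parts. The main inertial term is $\operatorname{Re}\lambda$ times a positive quantity. The other terms containing $\lambda$ are $O(A)|\lambda|\,\|\zeta'\|_{H^1}\|\mathbf v'\|_{H^1}$. Thus

$$
c\|\mathbf v'\|_{H^1}^2\le C(|A|+|\lambda|^{-1})\|\mathbf v'\|_{H^1}^2 ,
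$$

so $|\lambda|\le C$. For bounded $\lambda$ we may eliminate all damped modes, with uniform bounds.

### 3.1 Amplitude Instabilities

For $A_j=A>0$, equation (2.6) reads $\sigma+\delta A-(g+o(1))A^2=0$. Its larger small root is simple and gives (3.1). With $p=\delta/A$ we have

$$
0\le p\le1.2\,g,\qquad \sigma=(g-p+o(1))A^2. \tag{3.2}
$$

The function $(g-p)/p^2$ decreases on this range. So $p$ exceeds $p_*$ by a fixed margin in case (a), and falls short of it by a fixed margin in case (b).

Let $\mathbf a\in\mathbb C^6$ collect the perturbation amplitudes of the six wavevectors $\mathbf k$ of the hexagon. At $\mathbf s=0$ the reduced eigenvalue problem is $(\lambda+H+O(A\lambda))\mathbf a=0$, where $-H$ is the Jacobian of (2.6).

The hexagonal group splits $\mathbb C^6$ into four inequivalent irreducible representations. On each of them $H$ is a real scalar, so $H$ is Hermitian. Up to $o(A^2)$, three of these scalars are

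$$
(2g-p)A^2,\qquad 3pA^2,\qquad 2(p-g_2+g_1)A^2\ \ \text{(double)}. \tag{3.3}
$$

The fourth is exactly zero and belongs to the translations $a_{\mathbf k}=i\mathbf k\cdot\boldsymbol\varphi$. Write $\mathbf a=\mathbf a_\parallel+\mathbf a_\perp$, with $\mathbf a_\parallel$ the translation part. In case (a),

$$
\mathbf a^*H\mathbf a\ge cA^2|\mathbf a_\perp|^2, \tag{3.4}
$$

and the hexagons are amplitude-stable. If $p<g_2-g_1$ by a fixed margin, the double eigenvalue makes them unstable.

Rolls have $A_r^2=(1+o(1))\sigma/g_1$. Apart from translation, their growth rates are $-2\sigma$ and $\sigma-g_2A_r^2\pm\delta A_r$, up to $o(A_r^2)$. This proves (d).

### 3.2 Side-Band Instabilities

Let $\rho=|\mathbf s|$. We distinguish $\rho\ge\rho_0$ from $\rho\le\rho_0$, where $\rho_0$ is a small constant fixed below.

**Oblique perturbations, $\rho\ge\rho_0$.** If two points of the circle $|\mathbf k|=q$ differ by a lattice vector, that vector has length $q$, $\sqrt3q$ or $2q$. In each case both points are themselves lattice points. By compactness, at most one wavevector $\mathbf k$ of the perturbation lies in a fixed thin annulus about the circle.

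If there is none, the perturbation is damped. Otherwise the reduced problem is scalar. It has no term linear in $A$, since the hexagon has no horizontal mean at that order. It reads

$$
\lambda=\sigma(|\mathbf k|)-A^2\big[G(\hat{\mathbf k})+o(1)+O(|\lambda|+\big||\mathbf k|-q\big|)\big]. \tag{3.5}
$$

The term $A^2\big||\mathbf k|-q\big|$ is absorbed by $c(|\mathbf k|-q)^2+CA^4$. By (3.2), any root that is not already damped satisfies

$$
\operatorname{Re}\lambda\le(g-p-G_{\min}+o(1))A^2 ,
$$

which is negative in case (a).

If $p<g-G_{\min}$ by a fixed margin, take $|\mathbf k|=q$ and a fixed direction in which $G$ is close to $G_{\min}$. Then (3.5) has a positive root. Together with §3.1 this proves (b).

**Long-wave perturbations, $\rho\le\rho_0$.** Here the mean flow makes the problem depend on the direction $\hat{\mathbf s}$ even as $\rho\to0$. Represent the Fourier component of $\mathbf v'$ with wavevector $\mathbf k$ as

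$$
\big(\hat{\mathbf k}\,\partial_\tau\psi+\hat{\mathbf k}^\perp\chi,\ -i|\mathbf k|\psi\big),\qquad \psi\in H_0^2,\quad \chi\in H^1_0 .
$$

For $\mathbf k=\mathbf s$ use $\hat{\mathbf s}$ and $\rho$ in place of $\hat{\mathbf k}$ and $|\mathbf k|$. In these variables the problem is smooth in $(\rho,\hat{\mathbf s})$ through $\rho=0$. At $\rho=0$ it is the periodic problem, constrained to have no net flux along $\hat{\mathbf s}$.

At $\lambda=0$ this constraint does not change the reduced matrix. In the periodic problem, the perturbation slaved to $\mathbf a_\parallel$ is a translation and carries no net flux. The perturbation slaved to $\mathbf a_\perp$ carries none either, because the flux is a vector and the representations in (3.3) do not contain the vector representation. The reduced problem is therefore

$$
\big(\lambda+D+H+E(\lambda,\mathbf s)\big)\mathbf a=0,\qquad D=\operatorname{diag}\big(\sigma-\sigma(|\mathbf k+\mathbf s|)\big)\ge0, \tag{3.6}
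$$

where $E=0$ at $\lambda=\rho=0$. The matrix $E$ and its derivatives are $O(A)$.

The part of $E$ that is linear in $A$ couples only *adjacent* wavevectors, $60^\circ$ apart. For $\nu\equiv1$ it vanishes identically by up-down symmetry, so its derivatives are $o(1)A$. Rotation by $\pi$ sends $\rho$ to $-\rho$ and $\mathbf a_\parallel$ to $-\mathbf a_\parallel$, so the translation block of $E$ is even in $\rho$. With $E^0=E(0,\mathbf s)$ we obtain

$$
|E-E^0|\le CA|\lambda|,\qquad |E^0_{\parallel\parallel}|\le CA\rho^2,\qquad |E^0_{\mathbf k\mathbf k'}|\le CA^2\rho+o(1)A\rho\,\mathbf 1_{\rm adjacent}. \tag{3.7}
$$

Next we bound $Q=\mathbf a^*(D+H)\mathbf a$ from below. At least two of the three directions $\pm\hat{\mathbf k}$ satisfy $|\hat{\mathbf k}\cdot\mathbf s|\ge\rho/2$, and for these $D_{\mathbf k}\ge c\rho^2$. Any two of the directions span the plane. Hence

$$
\mathbf a_\parallel^*D\mathbf a_\parallel\ge c\rho^2|\mathbf a_\parallel|^2,\qquad D_{\mathbf k}+D_{\mathbf k'}\ge c\rho^2\ \text{ for adjacent }\mathbf k,\mathbf k'. \tag{3.8}
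$$

Also $D\le C\rho^2$, and for $0\le t\le1$,

$$
\mathbf a^*D\mathbf a\ge t\big(\tfrac12\mathbf a_\parallel^*D\mathbf a_\parallel-\mathbf a_\perp^*D\mathbf a_\perp\big).
$$

Take $t$ to be a small multiple of $\min(1,A^2/\rho^2)$ and use (3.4). This gives

$$
Q\ge c\big(A^2|\mathbf a_\perp|^2+\min(\rho^2,A^2)|\mathbf a_\parallel|^2\big),\qquad Q\ge\mathbf a^*D\mathbf a. \tag{3.9}
$$

For $\rho\le A$, the bounds (3.7) give

$$
|\mathbf a^*E^0\mathbf a|\le o(1)A\rho\,|\mathbf a_\perp||\mathbf a|+CA\rho^2|\mathbf a_\parallel|^2=o(1)Q .
$$

For $A\le\rho\le\rho_0$ we have $Q\ge cA^2|\mathbf a|^2$. By (3.8), each adjacent pair satisfies

$$
A\rho\,|a_{\mathbf k}||a_{\mathbf k'}|\le C(\mathbf a^*D\mathbf a+A^2|\mathbf a|^2)\le CQ .
$$

Thus $|\mathbf a^*E^0\mathbf a|\le(o(1)+C\rho_0)Q$ in both ranges. Choose first $\rho_0$ and then $\vartheta$ so small that, for $|\mathbf a|=1$,

$$
|\mathbf a^*E\mathbf a|\le\tfrac1{10}(Q+|\lambda|).
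$$

If $\operatorname{Re}\lambda\ge-Q/2$, then $|\lambda+Q|\ge\frac15(Q+|\lambda|)$. This contradicts (3.6) unless $\lambda=Q=0$. Every eigenvalue with $\rho>0$ therefore has $\operatorname{Re}\lambda\le-c\min(\rho^2,A^2)$, which completes the proof of (a).

**Other wavenumbers.** Consider a small hexagon with wavenumber $q'$ and real amplitude $A$ of either sign. Its quadratic coefficient is $\delta'=\delta+o(1)|q'-q|$. Its steady equation requires $\sigma(q')\ge-C\delta'^2$. Hence $(q'-q)^2\le C(\sigma+\delta^2)$, and $\delta'^2\le2\delta^2+o(1)\sigma$.

If $|A|\ge2|\delta'|/(g_2-g_1)$, the double eigenvalue in (3.3) is negative and the hexagon is unstable. Otherwise $A^2\le C\delta^2+o(1)\sigma$. Then (3.5), with $|\mathbf k|=q$ at $30^\circ$ to the lattice, gives $\lambda\ge\sigma/2$ once $\sigma/\delta^2$ is large. This proves (c). ∎

## 4. Origin of Reentrant Hexagons

By the Proposition, reentrance near onset requires $\sigma/\delta^2$ to rise and then fall. In the minimal model of MRP this ratio is proportional to $\epsilon/(\delta_0+\delta_1\epsilon)^2$, so the product of the two stability limits is $(\delta_0/\delta_1)^2$. Weak linear material laws have $\delta_1=\delta_0$, which places the second limit above $\epsilon=1$. To lower it, $\sigma$ must grow much more slowly than usual. We now show how the viscosity near the plates can achieve this.

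### 4.1 Dependence on the Viscosity Profile

Put $f=1-1/\nu$, and let primes denote $\partial_\tau$. With the shear stress $S=\nu(W''+k^2W)$, the marginal problem is

$$
W''=S/\nu-k^2W,\quad S'=\Pi+4k^2\nu W',\quad \Pi'=k^2(R\Theta-S),\quad \Theta''=k^2\Theta-W, \tag{4.1}
$$

with $W=W'=\Theta=0$ on the plates.

This system contains no derivative of $\nu$. Its fundamental matrix is analytic in $(k,R)$ and Lipschitz in $\nu\in L^1$. By (B1) and the implicit function theorem, $R_c$, the critical wavenumber and $(W,W',S,\Pi,\Theta,\Theta')$ differ from their OB values by $O(\|\nu-1\|_{L^1})$. These functions also have uniformly bounded $\tau$-derivatives. In this subsection $q$ is the critical wavenumber of the profile.

**The threshold.** The critical Rayleigh number is

$$
R_c=\min_{k,W,\Theta}\frac{I\int(\Theta'^2+k^2\Theta^2)}{k^2\big(\int W\Theta\big)^2},\qquad I=\int\nu\big[(W''+k^2W)^2+4k^2W'^2\big].
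$$

Its first variation with respect to the profile is therefore

$$
d\ln R_c=I^{-1}\int\big(S^2\,df+4q^2W'^2\,d\nu\big)\,d\tau. \tag{4.2}
$$

Let $\Gamma=W''(\frac12)^2/I$, evaluated for the OB mode. Suppose that $f$ and $\tilde f$ both vanish outside layers of thickness $h$ at the plates. In these layers $S^2/I=\Gamma+O(h)$ and $W'=O(h)$. Integrating (4.2) along the segment from $\tilde f$ to $f$ gives

$$
\ln\frac{R_c[\nu]}{R_c[\tilde\nu]}=\Gamma\int(f-\tilde f)\,d\tau+O\big(h\|f-\tilde f\|_{L^1}\big). \tag{4.3}
$$

**The constant $\Gamma$.** For $\nu\equiv1$ the expression

$$
W''^2-2W'W'''+2q^2W'^2-q^4W^2+Rq^2(\Theta'^2-q^2\Theta^2+2W\Theta)
$$

is independent of $\tau$. We also have

$$
I=Rq^2\!\int W\Theta=Rq^2\!\int(\Theta'^2+q^2\Theta^2),
$$

and stationarity of $R$ in $q$ gives $\int(4q^2W'^2+4q^4W^2+2Rq^4\Theta^2)=2I$. With these identities the integral of the expression over the layer is $4I$. Evaluating it at the plate yields

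$$
W''(\tfrac12)^2+Rq^2\,\Theta'(\tfrac12)^2=4I .
$$

Let $\xi=(R_Bq_B^2)^{1/3}=25.51$, let $\omega_j$ be the cube roots of unity, and let $\ell_j^2=q_B^2-\xi\omega_j$. Up to a factor,

$$
\Theta=\sum_j\omega_j\frac{\cosh\ell_j\tau}{\cosh(\ell_j/2)},\qquad W=q_B^2\Theta-\Theta'' ,
$$

so that $W''(\frac12)=-3\xi^2$. The three values of $\ell_j\tanh(\ell_j/2)$ are $8.994$ and $5.205\mp2.187i$. They give $\Theta'(\frac12)=\sum_j\omega_j\ell_j\tanh(\ell_j/2)=7.58$. Hence

$$
\Gamma=\frac{4}{1+\Theta'(\frac12)^2/9\xi}\approx3.20,\qquad m_*:=\frac{\Gamma}{\Gamma-1}\approx1.45. \tag{4.4}
$$

**The quadratic coefficient.** Let $\delta_c$ be the value of $\delta$ at $R=R_c[\nu]$, so that $\delta=\delta_c+O(|R-R_c|)$. It does not depend on the choice of coordinates, and we compute it from (2.1) with $T=R(\theta-z)$.

Project the quadratic terms onto the hexagonal eigenmode. Advection drops out by energy conservation, which leaves $6\delta_c=\int\langle2\nu'\theta\,e:e\rangle\,d\tau$, where the brackets denote the horizontal mean. The planform $P=\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ satisfies

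$$
\langle P^3\rangle=12,\qquad\langle P|\nabla P|^2\rangle=6q^2,\qquad\langle P|\nabla\nabla P|^2\rangle=3q^4 .
$$

Inserting $\theta=\Theta P$, $u_3=WP$ and $\mathbf u_h=W'\nabla P/q^2$, and then integrating by parts, we find

$$
\delta_c=\int\nu'\Theta\Big[5W'^2+\frac{(W''+q^2W)^2}{q^2}\Big]=-\int\Big[5(\nu-1)(\Theta W'^2)'+\frac{f\,(\Theta S^2)'}{q^2}\Big]. \tag{4.5}
$$

For layers of thickness $h$ this reduces to

$$
\delta_c=\mu\Big(\int_{\rm top}f-\int_{\rm bottom}f\Big)+O(h^2),\qquad \mu=\frac{|\Theta'(\frac12)|\,W''(\frac12)^2}{q_B^2}>0, \tag{4.6}
$$

where $\mu$ is evaluated for the normalized OB mode.

Thus the *sum* of the two layer strengths raises the threshold, while their *difference* favours hexagons.

### 4.2 Construction of the Reentrant Fluids

**Theorem 1.** *Let $Pr>0$, $m>m_*$, $N\ge1$ and $\epsilon_0>0$. There are a smooth viscosity law with $1\le\nu\le m$, numbers $0<\epsilon_1<\dots<\epsilon_{2N+1}<\epsilon_0$, and a continuous branch of hexagon solutions of (2.1) for $0\le\epsilon\le\epsilon_{2N+1}$, with the following properties.*

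1. *The hexagons are stable for $0\le\epsilon\le\epsilon_1$ and at every $\epsilon_j$ with $j$ odd. At these $\epsilon_j$, rolls of the same wavenumber are unstable.*
2. *At every $\epsilon_j$ with $j$ even, all small hexagons with wavenumber near $q_B$ are unstable, and the rolls are amplitude-stable.*
3. *The amplitude and the Nusselt number of the hexagons increase with $j$. Their wavenumber is as close to $q_B$ as we please.*

*Proof.* Since $m>m_*$, we have $1/\Gamma<1-1/m$. We can therefore choose

$$
0\le f_-<f_+<1-1/m,\qquad f_++f_-=2/\Gamma. \tag{4.7}
$$

Consider first the step profile with $f=f_+$ in a top layer and $f=f_-$ in a bottom layer, both of thickness $h$, and $f=0$ between them. The fundamental matrix of (4.1) is then a product of three matrix exponentials, so $R_c$ is analytic in $h$. By (4.3) and (4.7),

$$
\ln R_c=\ln R_B+2h+a_2h^2+O(h^3) \tag{4.8}
$$

for some constant $a_2$.

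Let $\Sigma$ be any smooth function on an interval $[0,X_{\max}]$ with $\Sigma'>0$ and $\Sigma(1)=0$. For small $\eta>0$ set

$$
R_g=R_Be^{\eta^2\Sigma(0)},\qquad y=\frac{|T|}{R_g}-\frac12,\qquad n(X)=\frac{2(2-a_2)X-\Sigma'(X)}{\Gamma}.
$$

Define the viscosity law by

$$
1-\frac1{\nu(T)}=\begin{cases}0,& y\le0,\\ f_-,& y>0,\ T>0,\\ f_++\eta\,n(y/\eta),& y>0,\ T<0.\end{cases} \tag{4.9}
$$

Smooth the two jumps within $0<y<\eta^3$, and continue the law smoothly beyond $y=\eta X_{\max}$. For small $\eta$ we have $1\le\nu\le m$. The smoothing changes (4.3) and (4.6) only by $O(\eta^3)$.

At $R=R_g(1+2\eta X)$ the layers have thickness $h=\eta X/(1+2\eta X)$, so (2.4) holds with $\vartheta=O(\eta)$. Compare the profile with the step profile by (4.3), and use (4.8). The terms of first order in $\eta$ cancel:

$$
\begin{aligned}
\ln\frac{R}{R_c[\nu_R]}&=\eta^2\Sigma(0)+\ln(1+2\eta X)-2h-a_2h^2-\Gamma\eta^2\!\int_0^X\! n+O(\eta^3)\\
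&=\eta^2\Big[\Sigma(0)+(2-a_2)X^2-\Gamma\!\int_0^X\! n\Big]+O(\eta^3)\\
&=\eta^2\Sigma(X)+O(\eta^3).
\end{aligned}
$$

For $R\le R_g$ the fluid is Boussinesq and subcritical. Convection therefore starts at $X=1+O(\eta)$, and $\epsilon=2\eta(X-1)+O(\eta^2)$. Together with (4.6) we obtain, uniformly in $X$,

$$
\sigma=\eta^2\big(c_\sigma\Sigma(X)+o(1)\big),\qquad \delta=\eta\mu(f_+-f_-)X+O(\eta^2).
$$

Above onset, then,

$$
\frac{\sigma}{\delta^2}=\Lambda\frac{\Sigma(X)}{X^2}+o(1),\qquad \Lambda=\frac{c_\sigma}{\mu^2(f_+-f_-)^2}. \tag{4.10}
$$

The Proposition applies throughout this range and supplies the continuous branch.

It remains to choose $\Sigma$. Call the ratio $\Lambda\Sigma/X^2$ *low* if it is below $\frac12\min(K_H,K_R)$, and *high* if it is above $2\max(K_\infty,K_R)$.

Start with $X_1=2$ and make $\Sigma(X_1)>0$ so small that the ratio is low on $[1,X_1]$. For odd $j$, put $X_{j+1}=X_j+1$ and choose $\Sigma(X_{j+1})>\Sigma(X_j)$ so large that the ratio is high there. Then put $\Sigma(X_{j+2})=\Sigma(X_{j+1})+1$ and choose $X_{j+2}>X_{j+1}$ so large that the ratio is low again. Stop at $X_{\max}=X_{2N+1}$ and interpolate smoothly with $\Sigma'>0$.

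Now take $\eta$ small, and let $\epsilon_j$ correspond to $X_j$. All $\epsilon_j$ are $O(\eta)$. Properties 1 and 2 follow from (4.10) and the Proposition with $\alpha=\frac14$.

Both $\sigma$ and $\delta$ increase with $j$, so $A$ does too, by (3.1). The same holds for $Nu-1=(6+o(1))A^2\int W\Theta$. Finally, $q=q_B+O(\eta)$. ∎

If $m>\Gamma/(\Gamma-2)\approx2.67$ we may take $f_-=0$, so that the fluid thickens only on cooling.

The linear choice $\Sigma=b(X-1)$ realizes the minimal model of MRP. The ratio (4.10) then has its maximum $\Lambda b/4$ at $X=2$. For $\Lambda b>4K_H$, as $\eta\to0$, the hexagons are unstable on a single interval whose end points satisfy

$$
\epsilon_H\,\epsilon_H'=4\eta^2(1+o(1)).
$$

The two limits merge as $\Lambda b$ decreases to $4K_H$. For $\Lambda b>4K_R$ the rolls gain amplitude stability and then lose it again. This is the second instability that MRP's model predicted but their computations for water did not show.

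## 5. Threshold for Reentrance

We now show that the contrast $m_*$ is needed. Let $f_{\rm top}$ and $f_{\rm bot}$ be the values of $1-1/\nu$ at the two plate temperatures.

**Theorem 2.** *Given $Pr$, $M$, $\beta>0$ and $0<\alpha<1$, there is $\vartheta>0$ with the following property. Suppose that for $0\le\epsilon\le\vartheta$ the profiles of a smooth law satisfy*

$$
M^{-1}\le\nu_R\le M,\qquad\|\nu_R-1\|_{L^1}\le\vartheta,\qquad f_{\rm top}+f_{\rm bot}\le2/\Gamma-\beta. \tag{5.1}
$$

*Then there is $\epsilon_H\ge0$ such that the hexagons (3.1) are stable for $0<\epsilon<(1-\alpha)\epsilon_H$ and unstable for $(1+\alpha)\epsilon_H<\epsilon\le\vartheta$.*

The last condition in (5.1) holds, for some $\beta>0$, whenever $\nu\le m<m_*$. It holds in particular for all sufficiently weak viscosity variations.

*Proof.* Since $R\,\partial_R\nu_R=\tau\nu_R'$, we can insert this variation into (4.2) and integrate by parts. The boundary terms give

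$$
\frac{d}{d\ln R}\ln\frac{R}{R_c[\nu_R]}=1-\frac\Gamma2\,(f_{\rm top}+f_{\rm bot})+O(\vartheta). \tag{5.2}
$$

By (5.1), the function $r(\epsilon)=\ln(R/R_c[\nu_R])$ satisfies $r(0)=0$ and $c\le dr/d\epsilon\le C$.

Next write (4.1) with $T$ as the independent variable. A change of $R$ then moves the end points and rescales the coefficients, but leaves $\nu(T)$ unchanged. The critical values and the eigenfunction at fixed $T$ are therefore uniformly Lipschitz in $R$. By the second form of (4.5), so is $\delta_c$. Thus $|\delta-\delta_0|\le C\epsilon$, where $\delta_0=O(\vartheta)$ is the value at onset.

Define $\epsilon_H=O(\delta_0^2)$ by $c_\sigma r(\epsilon_H)=K_H\delta_0^2$. For $\epsilon\le|\delta_0|^{3/2}$,

$$
\frac{\sigma}{\delta^2}=K_H\,(1+o(1))\,\frac{r(\epsilon)}{r(\epsilon_H)} .
$$

Outside the window $|\epsilon-\epsilon_H|\le\alpha\epsilon_H$, this differs from $K_H$ by a fixed margin and has the sign of $\epsilon-\epsilon_H$ relative to it. For $\epsilon>|\delta_0|^{3/2}$,

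$$
\frac{\sigma}{\delta^2}\ge\frac{c\,\epsilon}{(|\delta_0|+\epsilon)^2}\ge\frac c4\min\big(|\delta_0|^{-1/2},\epsilon^{-1}\big),
$$

which exceeds $2K_H$ for small $\vartheta$. Parts (a) and (b) of the Proposition finish the proof. ∎

## 6. Conclusions

We have proved that hexagons in incompressible convection between rigid isothermal plates can be reentrant. There is no positive lower bound on the $\epsilon$ at which this can happen, and no upper bound on how often it can happen. The restabilized hexagons withstand amplitude, side-band and oblique perturbations, with the mean flow included, at every Prandtl number. The only numerical inputs are the classical OB results (B1) and (B2).

The mechanism is expressed by (5.2). Stronger heating thickens the viscous layers at the plates, and this offsets the increase of the Rayleigh number. The asymmetry (4.6) continues to grow in the meantime. The offset becomes complete when the harmonic mean of the two plate viscosities is $m_*\approx1.45$ times the bulk value. Theorems 1 and 2 show that this contrast is the sharp threshold for reentrance near onset, among laws that are nearly uniform in the bulk and up to the narrow transition window of Theorem 2.

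The results concern linear stability, and the laws (4.9) must be tuned more finely as $\eta$ decreases. They do not prove the strongly nonlinear reentrance computed for water, which MRP link to stable OB hexagons of low wavenumber. They do show that reentrance can occur without those hexagons and without a shift of wavenumber. The hexagons observed by Roy & Steinberg (2002) also stay near the critical wavenumber. Whether a similar saturation of the driving operates in near-critical SF$_6$ remains open.
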